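\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\h}{{\mathcal{H}}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{A Short Proof of Mass Concentration for Attractive
Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Seiringer proved that minimizers of the two-dimensional attractive
Gross-Pitaevskii functional collapse to a flattest minimum of the trap, with
a universal profile, when the coupling tends to its critical value. We give a
short proof of their theorem. The first variation of the Gagliardo-Nirenberg
deficit identifies the weak limit at a single well and shows at the same time
that this limit carries all the mass. No Lagrange multiplier, preliminary
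lower bound on the energy, concentration-compactness or Brezis-Lieb lemma is
needed. The proof also covers approximate minimizers and gives convergence
in $H^1$.
\end{abstract}

\section{Introduction and Main Results}

A trapped Bose-Einstein condensate of mutually attracting atoms is stable only
up to a critical number of particles \cite{D}. Guo and Seiringer \cite{GS}
determined, within two-dimensional Gross-Pitaevskii (GP) theory, where, at what
rate and with what shape the condensate collapses at this threshold. The
purpose of this paper is to give a simpler proof of their result.

For a coupling constant $a>0$ and a trap $V\ge 0$, the GP functional and its
ground state energy are
\begin{equation}\label{f}
E_a(u):=\inte\Big(|\nabla u|^2+Vu^2-\frac a2\,u^4\Big)dx\,,\qquad
e(a):=\inf_{u\in\h,\ \|u\|_2=1}E_a(u)\,,
\end{equation}
where $\h:=\{u\in H^1(\R^2):\ \int Vu^2<\infty\}$. All functions below are
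real-valued. Since $E_a(|u|)\le E_a(u)$, the infimum is unchanged if only
non-negative functions are admitted.

The threshold and the profile are both determined by the equation
\begin{equation}\label{eq:Q}
-\Delta u+u=u^3\quad\text{in }\R^2\,.
\end{equation}
Apart from textbook results, such as the Sobolev and Rellich theorems
\cite[Ch.~8]{LL}, we use only two classical facts about it. Both are also
taken as known in \cite{GS}.

\begin{itemize}
\item[(A)] \cite{GNN,K}\ The non-negative, non-zero weak solutions of
(\ref{eq:Q}) in $H^1(\R^2)$ are the translates of one positive radial function
$Q$, which is strictly decreasing in $|x|$ and decays
exponentially.\footnote{The references deal with positive classical solutions
that vanish at infinity. A weak solution as in (A) is of this kind: the formula
$u=(1-\Delta)^{-1}u^3$ shows that $u\in H^2(\R^2)$ and $u>0$, and elliptic
regularity makes $u$ smooth.}
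\item[(B)] \cite{W}\ With $a^*:=\|Q\|_2^2$, the Gagliardo-Nirenberg deficit
\begin{equation}\label{def:D}
D(u):=\|\nabla u\|_2^2\,\|u\|_2^2-\frac{a^*}2\,\|u\|_4^4
\end{equation}
is non-negative on $H^1(\R^2)$, and $D(Q)=0$.
\end{itemize}

Testing (\ref{eq:Q}) with $Q$ gives $\|\nabla Q\|_2^2+a^*=\|Q\|_4^4$, while
$D(Q)=0$ gives $\|Q\|_4^4=2\|\nabla Q\|_2^2$. Hence $\|\nabla Q\|_2^2=a^*$, and
the functions $Q_\beta(x):=\beta Q(\beta x)/\|Q\|_2$, $\beta>0$, satisfy
\begin{equation}\label{norms}
\|Q_\beta\|_2=1\,,\qquad \|\nabla Q_\beta\|_2=\beta\,,\qquad D(Q_\beta)=0\,.
\end{equation}
The first theorem makes no reference to the trap.

\begin{thm}\label{thm1}
Let $w_k\in H^1(\R^2)$ be non-negative, with $\|w_k\|_2=1$ and $D(w_k)\to0$.
Suppose that $w_k\rightharpoonup w$ weakly in $H^1(\R^2)$ and that $w\ne0$. Then
$w=Q_\beta(\,\cdot-y)$ for some $\beta>0$ and $y\in\R^2$, and $w_k\to w$
strongly in $H^1(\R^2)$.
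\end{thm}

This statement is known in substance (see \cite[Lemma~4]{P2} and
\cite[Sec.~4]{P1}). What matters here is that it has a direct proof of a few
lines.

\bigskip

We now turn to the {\em main result}, under the hypotheses of \cite{GS}. Let
$x_1,\dots,x_n\in\R^2$ be distinct, let $p_1,\dots,p_n>0$, and assume that
\begin{equation}\label{as:v}
V(x)=h(x)\prod_{i=1}^n|x-x_i|^{p_i}\,,\qquad C<h(x)<1/C\,,
\end{equation}
where $C>0$ and $h$ is measurable and has a limit at each $x_i$. Set
$p:=\max_ip_i$ and
\begin{equation}\label{def:li}
\kappa_i:=\lim_{x\to x_i}\frac{V(x)}{|x-x_i|^p}\,,\qquad
\lambda_i:=\Big(\frac p2\,\kappa_i\inte|x|^pQ(x)^2dx\Big)^{\frac1{2+p}}\,.
\end{equation}
These numbers are positive, and they are finite precisely when $p_i=p$. With
$\lambda:=\min_i\lambda_i\in(0,\infty)$, the flattest wells form the set
$\mathcal Z:=\{x_i:\ \lambda_i=\lambda\}$.

\begin{thm}\label{thm2}
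Let $V$ be as above, let $0<a_k<a^*$ with $a_k\nearrow a^*$, and put
$\eps_k:=(a^*-a_k)^{1/(2+p)}$. Let $u_k\in\h$ be non-negative minimizers for
$e(a_k)$ or, more generally, non-negative functions with
\begin{equation}\label{approx}
\|u_k\|_2=1\,,\qquad E_{a_k}(u_k)=e(a_k)+o(\eps_k^p)\,.
\end{equation}
Then there is a point $x_0\in\mathcal Z$ such that, along a subsequence,
\begin{equation}\label{con}
\eps_k\,u_k(x_0+\eps_kx)\ \longrightarrow\ \frac{\lambda Q(\lambda x)}{\|Q\|_2}
\end{equation}
strongly in $H^1(\R^2)$, and hence in $L^q(\R^2)$ for all $2\le q<\infty$.
Furthermore,
\begin{equation}\label{energy}
\lim_{a\nearrow a^*}\frac{e(a)}{(a^*-a)^{p/(2+p)}}
=\frac{p+2}p\,\frac{\lambda^2}{a^*}\,.
\end{equation}
\end{thm}

For exact minimizers and convergence in $L^q$, this is \cite[Theorem~2]{GS};
the formula (\ref{energy}) is obtained there as well. Minimizers do exist for
$a<a^*$ \cite[Theorem~1]{GS}, but our argument does not use this. When
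$\mathcal Z$ is a single point, all subsequences have the same limit, so
(\ref{con}) holds for the whole sequence.

Let us compare with the earlier proofs. In \cite{GS}, upper and lower bounds
are proved first for $e(a)$ and then for the $L^4$ norm of a minimizer, in order
to keep the rescaled Lagrange multiplier away from $0$ and $-\infty$. The limit
is then taken in the GP equation at all $n$ wells, and the $n$ limiting masses
are added up. A simpler method, based on the energy alone, was developed by
Phan. In \cite{P1}, which treats singular wells and is the work closest to
ours, a non-zero weak limit is found at one well. The sequence is split into
this limit and a remainder with the Brezis-Lieb lemma \cite{BL83}, both parts
are estimated by (B), and the limit is identified through the classification of
the optimizers of (B). In \cite{P2}, which treats bounded potentials,
compactness comes instead from Lions' concentration-compactness lemma
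\cite{Lions}. Lewin, Nam and Rougerie \cite{LNR} handle approximate minimizers
for $V(x)=|x|^2$, allowing also for rotation. There the trap gives compactness
directly, because there is only one well and the mass cannot be shared.

The simplification in the present paper is that the sequence is never split,
and neither the GP equation nor the classification of optimizers is invoked.
Since $D$ is a non-negative quartic polynomial, its first variation must tend to
zero along a bounded sequence on which $D$ tends to zero. The weak limit
therefore solves a rescaled form of (\ref{eq:Q}). The role of the multiplier is
played by $\lim\|\nabla w_k\|_2^2$, which is automatically positive when the
limit is non-zero. This one step replaces the two-sided bounds and the mass
count of \cite{GS}, as well as the splitting arguments of \cite{P1,P2}.

Several ingredients are borrowed. The device of varying a minimizing sequence,
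rather than a minimizer, to get an equation for its weak limit is an old one;
see Brezis and Lieb \cite{BL84}. The localization near the wells, the
observation that the limiting equation fixes the mass, and the final matching of
energies come from \cite{GS}. The idea of following only one well is in
\cite{P1}.

Theorem~\ref{thm1} is proved in Section~2, and Theorem~\ref{thm2} in Section~3.

\section{Proof of Theorem~\ref{thm1}}

Let $\beta$ be any limit point of the bounded sequence $\|\nabla w_k\|_2$, and
restrict for the moment to a subsequence along which
$\|\nabla w_k\|_2\to\beta$. Then $\beta\ge\|\nabla w\|_2>0$.

Fix $\varphi\in C_c^\infty(\R^2)$. The function $t\mapsto D(w_k+t\varphi)$ is a
polynomial of degree at most four. By the H\"older and Sobolev inequalities, its
coefficients are bounded uniformly in $k$. Using (B) and $\|w_k\|_2=1$, we find
a constant $K$, independent of $k$, such that for $|t|\le1$
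\[
0\le D(w_k+t\varphi)\le D(w_k)+2t\inte\Big(\nabla w_k\cdot\nabla\varphi
+\|\nabla w_k\|_2^2\,w_k\varphi-a^*w_k^3\varphi\Big)dx+Kt^2\,.
\]
By Rellich's theorem, $w_k\to w$ in $L^3$ on the support of $\varphi$. Letting
$k\to\infty$ therefore gives
\[
0\le 2t\inte\big(\nabla w\cdot\nabla\varphi+\beta^2w\varphi
-a^*w^3\varphi\big)dx+Kt^2\qquad\text{for }|t|\le1\,.
\]
As $t$ can be small and of either sign, the integral vanishes. Thus $w\ge0$ is a
non-zero weak solution of
\begin{equation}\label{limeq}
-\Delta w+\beta^2w=a^*w^3\,.
\end{equation}
Equivalently, $\sqrt{a^*}\,\beta^{-1}w(x/\beta)$ solves (\ref{eq:Q}), and (A)
yields $w=Q_\beta(\,\cdot-y)$ for some $y\in\R^2$. By (\ref{norms}),
$\|w\|_2=1$ and $\|\nabla w\|_2=\beta$. Since $\beta$ was an arbitrary limit
point, $\|w_k\|_{H^1}\to\|w\|_{H^1}$ along the whole sequence, and the weak
convergence is strong.
\qed
\bigskip

We remark that (A) is needed only to name the limit, and not for compactness.
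Indeed, if we test (\ref{limeq}) with $w$, apply (B), and divide by
$\|\nabla w\|_2^2\|w\|_2^2$, we get
$\|w\|_2^{-2}+\beta^2\|\nabla w\|_2^{-2}\le2$. Each term is at least $1$ by weak
lower semicontinuity, so both are equal to $1$.

\section{Proof of Theorem~\ref{thm2}}

We begin by minimizing the energy of the possible limit profiles. For
$1\le i\le n$, $\beta>0$ and $y\in\R^2$, let
\[
F_i(\beta,y):=\beta^2+a^*\kappa_i\inte|x|^p\,Q_\beta(x-y)^2dx\,,\qquad
L:=\frac{p+2}p\,\lambda^2\,.
\]

\begin{lem}\label{lem1}
We have $F_i(\beta,y)\ge L$, with equality if and only if $x_i\in\mathcal Z$,
$\beta=\lambda$ and $y=0$.
\end{lem}

\noindent{\bf Proof.} We may assume that $\kappa_i<\infty$. With
$\rho:=Q_\beta^2$, the substitution $x\mapsto y-x$ shows that
\[
2\inte|x|^p\big(\rho(x-y)-\rho(x)\big)dx
=\inte\big(|x|^p-|x-y|^p\big)\big(\rho(x-y)-\rho(x)\big)dx\,.
\]
Both factors on the right have the sign of $|x|-|x-y|$, so
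$F_i(\beta,y)>F_i(\beta,0)$ for $y\ne0$. By (\ref{def:li}),
$F_i(\beta,0)=\beta^2+\frac2p\lambda_i^{2+p}\beta^{-p}$. This function has its
only minimum at $\beta=\lambda_i$, where it equals $\frac{p+2}p\lambda_i^2$.
\qed
\bigskip

The rest of the proof is read off from one identity. Let $0<a<a^*$ and
$\eps:=(a^*-a)^{1/(2+p)}$. Given $u\in\h$ with $\|u\|_2=1$ and a well $x_i$, put
$w(x):=\eps u(x_i+\eps x)$ and $V_{i,\eps}(x):=\eps^{-p}V(x_i+\eps x)$. Then
$\|w\|_2=1$, and a change of variables gives
\begin{equation}\label{id}
a^*\eps^{-p}E_a(u)=\frac a{a^*-a}\,D(w)+\|\nabla w\|_2^2
+a^*\inte V_{i,\eps}\,w^2dx\,.
\end{equation}
All three terms on the right are non-negative, and
$V_{i,\eps}(x)\to\kappa_i|x|^p$ for every $x\ne0$ as $\eps\to0$.

For an upper bound, take $x_i\in\mathcal Z$ and choose $u$ so that
$w=Q_\lambda$. Since $p_i=p$, (\ref{as:v}) bounds $V_{i,\eps}$ by a fixed
polynomial in $|x|$ for all $\eps\le1$. As $Q$ decays exponentially, $u\in\h$
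and dominated convergence applies in (\ref{id}). With (\ref{norms}) we obtain
\begin{equation}\label{up}
\limsup_{a\nearrow a^*}\,a^*\eps^{-p}e(a)\le F_i(\lambda,0)=L\,.
\end{equation}

Now let $u_k$ satisfy (\ref{approx}). By (\ref{up}), the right side of
(\ref{id}) is at most $L+o(1)$ for $u=u_k$. Consequently, for each $i$, the
functions $w_k^{(i)}(x):=\eps_ku_k(x_i+\eps_kx)$ are bounded in $H^1(\R^2)$ and
satisfy $D(w_k^{(i)})\to0$. Moreover, $\int Vu_k^2\le M\eps_k^p$ for some $M>0$.

Next we find a well where the weak limit is not zero. There is a $c>0$ with
\[
V(x)\ge c\,\min\{1,|x-x_1|,\dots,|x-x_n|\}^p\qquad\text{for all }x\in\R^2\,.
\]
This holds near each $x_i$ because $p_i\le p$, and elsewhere because $V$ is
bounded away from zero there. Define $R$ by $cR^p=2M$. Once $R\eps_k\le1$, we
have $V\ge2M\eps_k^p$ outside the $n$ discs $\{|x-x_i|\le R\eps_k\}$, so these
discs contain at least half of the mass of $u_k$. Hence there is an index $j$
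such that, along a subsequence,
\[
\int_{\{|x|\le R\}}w_k^{(j)}(x)^2dx\ge\frac1{2n}\,.
\]
Along a further subsequence, $w_k^{(j)}$ converges weakly in $H^1(\R^2)$ and
almost everywhere, and its limit is non-zero by Rellich's theorem.
Theorem~\ref{thm1} now gives $w_k^{(j)}\to Q_\beta(\,\cdot-y)$ strongly in
$H^1(\R^2)$, for some $\beta>0$ and $y\in\R^2$.

Finally, we drop the first term on the right of (\ref{id}) and apply Fatou's
lemma to the last one; this is valid also if $\kappa_j=\infty$, since $Q>0$.
Together with (\ref{approx}) and (\ref{up}), this gives
\begin{equation}\label{match}
F_j(\beta,y)\le\liminf_{k\to\infty}a^*\eps_k^{-p}e(a_k)
\le\limsup_{k\to\infty}a^*\eps_k^{-p}e(a_k)\le L\,.
\end{equation}
Lemma~\ref{lem1} forces $x_j\in\mathcal Z$, $\beta=\lambda$ and $y=0$, which is
(\ref{con}) with $x_0=x_j$. Convergence in $L^q(\R^2)$ follows by the Sobolev
inequality.

It also follows that equality holds throughout (\ref{match}). Non-negative
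functions satisfying (\ref{approx}) exist for any sequence $a_k\nearrow a^*$, by
the definition of $e(a_k)$. Every such sequence thus has a subsequence along
which $a^*\eps_k^{-p}e(a_k)\to L$, and (\ref{energy}) is proved.
\qed

\end{document}
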